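\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{recall}[subsubsection]{Recall}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}

\title{Homotopy invariance of cycles and motivic spaces on affinoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on the product of a smooth affinoid with a disc, every cohomology class of positive degree with coefficients in a strictly $\A^1$-invariant sheaf becomes constant on a smaller disc, whose radius depends only on the affinoid. We deduce the same statement for maps to simply connected motivic spaces, and obtain a non-archimedean Bass--Quillen theorem for integral Chow groups, motivic cohomology above the weight and torsors, in all characteristics.
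\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsubsection{}
Many invariants of a regular algebra $A$ over a field do not change when $A$ is replaced by $A[t]$. For Chow groups this is classical; for vector bundles it is the equicharacteristic case of the Bass--Quillen conjecture (\cite{Qui2}, \cite{Lin}, \cite{Pop}). Motivic homotopy theory (\cite{MV}, \cite{Mor}) treats such invariants together, as sets of homotopy classes of maps from $\Spec A$ to a motivic space.

\subsubsection{}
Let $K$ be a complete non-archimedean field, $\pi\in K$ with $0<|\pi|<1$, and $A$ a smooth affinoid $K$-algebra. The analytic counterpart of $A[t]$ is the ring $A\tw{t}$ of power series converging on the unit disc, but invariance under this extension fails already for the Picard group. Kerz, Saito and Tamme proposed to allow the disc to shrink (\cite{KST}). A functor $F$ is \emph{pro-homotopy invariant} at $A$ if
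\begin{equation}
F(A)\to \mathop{\text{``}\lim\text{''}}_{t\mapsto\pi t}F(A\tw{t})
\end{equation}
is an isomorphism of pro-sets. Concretely, there should be a single integer $N$ such that $\xi(\pi^Nt)=\xi(0)$ for all $\xi(t)\in F(A\tw{t})$. We recall the closest earlier results:

\begin{recall}
\label{known}
\begin{enumerate}
\item (polydiscs) Vector bundles over $K\tw{t_1,\dots,t_n}$ are free. (\cite{Lut})
\item (shrinking is necessary) \label{gerritzen} There is a smooth affinoid curve for which $Pic(A)\to Pic(A\tw{t})$ is not bijective. (\cite[4.2]{Ger})
\item (line bundles) The functor $Pic$ is pro-homotopy invariant at every smooth affinoid algebra. (\cite[Theorem 4]{KST}, building on \cite{Bar} and \cite{Ger}; see also \cite{Sig})
\item ($K$-theory) \label{known_K} The functor $K_0$ is pro-homotopy invariant at $A$ if $K$ is discretely valued and $A$ has a regular model (\cite[Theorem 6]{KST}). For continuous $K$-theory of smooth affinoid algebras, these hypotheses are removed in the recent preprint \cite{Kcont}.
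\end{enumerate}
\end{recall}

\subsubsection{}
In \cite[Question 3]{KST} the problem is posed for vector bundles. It arises equally for the other invariants of motivic homotopy theory, beginning with algebraic cycles, and this is the problem that we study here. The case of line bundles rests on a comparison of $\cO^\times$ with $\cO$, which is special to codimension one, while $K$-theory determines Chow groups only up to torsion. We show that pro-homotopy invariance holds for all simply connected motivic spaces at once. There is no restriction on the characteristic or on the value group of $K$, and no regular model is used.

\subsubsection{}
The main step concerns strictly $\A^1$-invariant sheaves, which are the coefficients of motivic obstruction theory. We fix a perfect subfield $k$ of $K$, for instance the prime field. In Section~\ref{sec_cycles} we develop the little that we need about cycles with coefficients in such sheaves on regular $k$-schemes, which need not be of finite type. In Section~\ref{sec_affinoid} we apply it to affinoids and prove:

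\begin{theorem}[see Theorem~\ref{main_coh}]
\label{intro_coh}
For every smooth affinoid $K$-algebra $A$ there is an integer $N$, depending only on $A$ and $\pi$, with the following property. For every strictly $\A^1$-invariant sheaf $M$ over $k$, every $j\geq1$ and every $\xi\in H^j(\Spec A\tw{t},M)$, we have $\xi(\pi^Nt)=\xi(0)$.
\end{theorem}

\subsubsection{}
The proof presents the affinoid as a finite cover of a polydisc, where the cohomology vanishes. We translate a given cycle by independent small parameters on the different sheets, push it forward to a larger polydisc, and pull it back. An element of the Noether different allows us to move one sheet while the others stay fixed, so that the other sheets cancel.

Several ingredients have classical origins. Finite maps to polydiscs, with a loss measured by the discriminant, are used for the sheaf of power-bounded functions in \cite[\S1]{KST}. Isolating the diagonal in the fiber square of a projection goes back to Quillen's proof of the Gersten conjecture (\cite[\S7]{Qui1}), and generic translation is the usual device of moving lemmas. The way we combine several projections is that of Quillen's patching theorem (\cite{Qui2}).

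\subsubsection{}
In Section~\ref{sec_appl} we pass from sheaves to spaces by means of Postnikov towers:

\begin{theorem}[see Theorem~\ref{main_spaces} and Corollary~\ref{examples}]
\label{intro_spaces}
Let $A$ be a smooth affinoid $K$-algebra. For every $\A^1$-simply connected motivic space $\cX$ over $k$, the functor $[\Spec(-),\cX]$ is pro-homotopy invariant at $A$, with an exponent independent of $\cX$. The same exponent works for:
\begin{enumerate}
\item the integral Chow groups $CH^j$, for all $j$;
\item the motivic cohomology groups $H^m(-,\mathbb{Z}(n))$, for $m>n$;
\item Nisnevich locally trivial torsors under any split semisimple simply connected group;
\item unimodular rows of length at least $3$, up to elementary transformations.
\end{enumerate}
\end{theorem}

\subsubsection{}
It follows that two sufficiently close morphisms to a smooth affinoid induce the same pull-back on all these invariants, where the required distance depends only on the target (Corollary~\ref{close}). Our method does not treat a non-trivial action of the fundamental group on the higher homotopy sheaves. In particular it does not apply to $BGL_r$ in general, and it gives the statement of \cite[Question 3]{KST} in higher rank only for bundles with trivial determinant; see Remark~\ref{sharp}.

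\subsubsection*{\bf Notations and Conventions}
\begin{enumerate}
\item The absolute value of $K$ is non-trivial. For affinoid algebras we refer to \cite{BGR}. We write $A^\circ$ for the ring of power-bounded elements of $A$.
\item An \emph{affinoid} is the scheme $X=\Spec A$ attached to an affinoid $K$-algebra. Products of affinoids are completed products. Thus $\B^n=\Spec K\tw{x_1,\dots,x_n}$ and $X\times\B^1=\Spec A\tw{t}$. We describe morphisms by their effect on coordinates, and pull-backs by substitution.
\item A \emph{regular $k$-scheme} is an open subscheme of the spectrum of a regular noetherian $k$-algebra of finite Krull dimension. Smooth $k$-schemes are of finite type. We write $V^{(c)}$ for the set of points of codimension $c$ of $V$.
\item A morphism of regular schemes is \emph{transverse} to a regular closed subscheme if the inverse image subscheme is empty or regular of the same codimension.
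\item Sheaves and cohomology are taken in the Nisnevich topology. A \emph{motivic space} is an $\A^1$-invariant sheaf of spaces on smooth $k$-schemes.
\end{enumerate}

\section{Cycles on regular schemes}
\label{sec_cycles}
In this section we fix a strictly $\A^1$-invariant sheaf $M$ over $k$, that is, a sheaf of abelian groups on smooth $k$-schemes all of whose cohomology presheaves are $\A^1$-invariant. We describe its cohomology on regular $k$-schemes by cycles, and construct a push-forward for cycles in general position.

\subsection{Chains and cycles}

\begin{recall}[Morel]
\label{morel}
Let $V$ be a smooth $k$-scheme and $j\geq1$. We use the following results of \cite[Chapters 3--5]{Mor}, in particular of \cite[\S5.1, Corollaries 5.43 and 5.44]{Mor}. For finite $k$, the presentation lemma on which they rely is proved in \cite{HK}.
\begin{enumerate}
\item (contractions) The contraction $M_{-j}$ is strictly $\A^1$-invariant, and its sections are determined by their generic values. Units act on it by automorphisms $\tw{u}$ with $\tw{u}^2=1$. For a line bundle $L$, this action defines the twisted sheaf $M_{-j}(L)$.
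\item (purity) \label{purity} If $Z\subset V$ is a smooth closed subscheme of codimension $j$ and $\nu_Z$ is the determinant of its normal bundle, there are isomorphisms
\begin{equation}
\label{eq_purity}
H^i_Z(V,M)\simeq H^{i-j}(Z,M_{-j}(\nu_Z)),
\end{equation}
natural for morphisms transverse to $Z$.
\item (Rost--Schmid complex) \label{RS} If $Z\subset V$ is closed of codimension at least $j$, then $H^j_Z(V,M)$ is the kernel of the map
\begin{equation}
\partial:\bigoplus_{z\in Z\cap V^{(j)}}M_{-j}(\kappa(z);\nu_z)\to\bigoplus_{q\in Z\cap V^{(j+1)}}M_{-j-1}(\kappa(q);\nu_q)
\end{equation}
defined as follows. Let $Z^\nu$ be the normalization of the closure of $z$, which is smooth in codimension one, and identify $\nu_z$ with the generic fiber of the relative canonical bundle $\omega_{Z^\nu/V}$. The $(z,q)$-component of $\partial$ is the sum, over the points of $Z^\nu$ above $q$, of a residue followed by a transfer. The residue at a point vanishes on sections of $M_{-j}(\omega_{Z^\nu/V})$ defined at that point. The map $\partial$ commutes with $\tw{u}$ for $u\in\cO(V)^\times$.
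\end{enumerate}
\end{recall}

\subsubsection{}
\label{limits}
By Popescu's theorem (\cite{Pop}), a regular $k$-scheme $V$ is a cofiltered limit of smooth $k$-schemes with affine transition maps. For a sheaf $F$ of spaces or of complexes on smooth $k$-schemes, we let $F(V)$ be the filtered colimit of the $F(V')$ over all morphisms $V\to V'$ to smooth $k$-schemes. We call such a $V'$ a \emph{model} of $V$. This defines the groups $H^i(V,M)$ and $H^i_Z(V,M)$, with their localization sequences and with pull-backs along arbitrary $k$-morphisms. By passage to the limit,
\begin{equation}
\label{alg_htp}
H^i(V,M)\simeq H^i(\A^1_V,M).
\end{equation}
For $z\in V$, we write $H^i_z(V,M)$ for the cohomology of $\Spec\cO_{V,z}$ with support in the closed point.

We will use the following observation several times. Let $h_1,\dots,h_c$ be functions on a model $V'$ which form part of a regular system of parameters at a point of $V$. Then they are linearly independent in the cotangent space at the image of this point in $V'$. Since $k$ is perfect, they define a smooth subscheme of codimension $c$ near that image.

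\begin{lemma}
\label{regular}
Let $V$ be a regular $k$-scheme and $Z$ a closed subscheme.
\begin{enumerate}
\item \label{reg_purity} If $V$ is affine and $Z$ is regular of codimension $j\geq1$ and defined by $j$ equations, then there are isomorphisms~\eqref{eq_purity}, natural for transverse morphisms.
\item \label{reg_vanishing} We have $H^i_z(V,M)=0$ for $z\in V^{(c)}$ and $i\neq c$. If $Z$ has codimension at least $c$, then $H^i_Z(V,M)=0$ for $i<c$.
\item \label{reg_support} Every class in $H^j_Z(V,M)$ comes from $H^j_{Z_1}(V,M)$ for a closed subset $Z_1\subset Z$ of codimension at least $j$ in $V$.
\item \label{reg_excision} Let $g:V_1\to V$ be a morphism of regular $k$-schemes which induces an isomorphism $g^{-1}(Z)\simeq Z$ and preserves the codimension of the points of $g^{-1}(Z)$. Then $g^*:H^i_Z(V,M)\to H^i_{g^{-1}(Z)}(V_1,M)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\proof
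For (1), lift the equations to a model $V'$. By~\ref{limits}, the closed subset where their zero scheme fails to be smooth of codimension $j$ misses the image of $V$, and can be removed. Hence smooth pairs are cofinal among the models of $(V,Z)$, and we pass to the limit in Recall~\ref{morel}~\eqref{purity}.

A field has no higher Nisnevich cohomology, so (1) gives the first assertion of (2). Let $H^i_{\geq c}$ be the colimit of the groups $H^i_{Z_1}(V,M)$ over the closed subsets $Z_1\subset Z$ of codimension at least $c$ in $V$. There are long exact sequences
\begin{equation}
\label{coniveau}
H^i_{\geq c+1}\to H^i_{\geq c}\to\bigoplus_{z\in Z\cap V^{(c)}}H^i_z(V,M)\to H^{i+1}_{\geq c+1},
\end{equation}
which imply the rest of (2), and (3). In (4), at each point of $Z$ the morphism $g$ preserves the residue field and regular systems of parameters. By (1) it induces isomorphisms on the groups $H^i_z$, and we conclude by~\eqref{coniveau}.
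\endproof

\begin{definition}
Let $V$ be a regular $k$-scheme and $j\geq1$. A \emph{chain} is an element of
\begin{equation}
C^j(V)=\bigoplus_{z\in V^{(j)}}H^j_z(V,M)\simeq\bigoplus_{z\in V^{(j)}}M_{-j}(\kappa(z);\nu_z).
\end{equation}
Its \emph{support} is the reduced closure of the set of points where it has a non-zero component. The group of \emph{cycles} $\cZ^j(V)$ is the colimit of the groups $H^j_Z(V,M)$ over the closed subsets $Z$ of codimension at least $j$. A cycle is \emph{null} if its image in $H^j(V,M)$ is zero.
\end{definition}

\subsubsection{}
\label{cycle_facts}
By Lemma~\ref{regular} and~\eqref{coniveau}, the map $\cZ^j(V)\to H^j(V,M)$ is surjective, and $\cZ^j(V)$ is the kernel of a map $C^j(V)\to C^{j+1}(V)$. So we regard cycles as chains, and a chain is a cycle if and only if it is one on $\Spec\cO_{V,q}$ for every $q\in V^{(j+1)}$. If $Z$ has codimension at least $j$, then $H^j_Z(V,M)$ is the group of cycles with support in $Z$. We use the following operations.
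\begin{enumerate}
\item If a function $u$ is invertible at the generic points of the support of a chain $\zeta$, then the chain $\tw{u}\zeta$ is defined.
\item Chains have a pull-back along flat morphisms. It commutes with $\tw{u}$ if the fibers are reduced, by Lemma~\ref{regular}~\eqref{reg_purity}.
\item A cycle has a pull-back along any morphism for which the inverse image of its support has codimension at least $j$. This preserves null cycles.
\item \label{trivial_push} Let $f$ be a finite flat morphism which is \'etale, with trivial residue extension, at the generic points of the support of a chain $\zeta$. Inverting the isomorphisms of Lemma~\ref{regular}~\eqref{reg_excision} at these points defines a chain $f_*\zeta$. Since it is defined by inverting pull-backs, it commutes with flat base change between regular $k$-schemes.
\end{enumerate}

\subsection{Push-forward of cycles in general position}

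\subsubsection{}
The chain $f_*\zeta$ need not be a cycle when $\zeta$ is one: it has to be corrected by the Jacobian of $f$. We first check that twisting by units is harmless.

\begin{lemma}
\label{unit}
Let $V$ be a regular local $k$-scheme, $\zeta\in\cZ^j(V)$ and $u\in\cO(V)^\times$. Then $\tw{u}\zeta$ is a cycle.
\end{lemma}

\proof
Let $Z$ be the support of $\zeta$. Choose a model $V'$ with a closed subscheme $Z'$, a class $\zeta'\in H^j_{Z'}(V',M)$ and a unit $u'$ which pull back to $Z$, $\zeta$ and $u$. At a generic point $z$ of $Z$, the ideal of $Z$ is generated by $j$ of the equations of $Z'$. After refining the model, these equations also generate the ideal of $Z'$ at the image $z'$ of $z$. By~\ref{limits}, the scheme $Z'$ is then smooth of codimension $j$ near $z'$.

By Lemma~\ref{regular}~\eqref{reg_support}, $\zeta'$ comes from a cycle with support in $Z'$. By Recall~\ref{morel}~\eqref{RS}, the product of this cycle with $\tw{u'}$ is again a cycle, and thus defines a class in $H^j_{Z'}(V',M)$. By naturality of purity near the points $z'$, its pull-back to $H^j_Z(V,M)$ is $\tw{u}\zeta$.
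\endproof

\subsubsection{}
\label{setting_push}
Let $f:Y\to P$ be a finite flat and generically \'etale morphism of regular affine $k$-schemes. Assume that the zeroth Fitting ideal of $\Omega_{Y/P}$ is generated by a function $J$. Let $Z\subset Y$ be a reduced closed subscheme. We say that a point $y\in Z$ is \emph{split} if $J(y)\neq0$, $\kappa(y)=\kappa(f(y))$, and $y$ is the only point of $Z$ above $f(y)$. By Nakayama's lemma, $Z\to P$ is then a closed immersion over a neighborhood of $f(y)$.

\begin{proposition}
\label{push}
In the situation of~\ref{setting_push}, let $\zeta\in\cZ^j(Y)$ have support $Z$. Assume that the generic points of $Z$ are split, and that every point of codimension one of $Z$ is split or is a regular point of $Z$. Then $f_*(\tw{J}\zeta)$ is a cycle on $P$.
\end{proposition}

\proof
By~\ref{cycle_facts} we may assume that $P$ is local of dimension $j+1$ and that $Z$ is not empty. The closed points of $Z$ then have codimension one in $Z$.

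Suppose first that one of them, say $y$, is split. Then it is the only one. The morphism $f^{-1}f(Z)\to f(Z)$ is \'etale at $y$ and has $Z$ as a section, so $f^{-1}f(Z)=Z$ near $y$. The result follows from Lemma~\ref{unit} and from Lemma~\ref{regular}~\eqref{reg_excision}, applied to $\Spec\cO_{Y,y}\to P$.

Otherwise $Z$ is regular. Let $g:Z\to P$ be the restriction of $f$. Both $f$ and $g$ are local complete intersection morphisms, and the determinants of their cotangent complexes satisfy $\omega_g\simeq\nu_Z\otimes\omega_f|_Z$. The trivialization of $\omega_f$ on the \'etale locus extends to an isomorphism $\omega_f\simeq J^{-1}\cO_Y$. By Lemma~\ref{regular}~\eqref{reg_purity}, $\zeta$ is a section of $M_{-j}(\nu_Z)$. Therefore
\begin{equation}
m=\zeta\otimes J^{-1}\in M_{-j}(\omega_g)(Z)
\end{equation}
is a section whose generic values are the components of $f_*(\tw{J}\zeta)$.

Embed $Z$ in some $\A^s_P$, and descend it to a closed subscheme $Z'\subset\A^s_{P'}$ which is finite over a model $P'$ of $P$. At each of its finitely many closed points, $Z$ is defined by $s+j$ equations which form part of a regular system of parameters. By~\ref{limits}, for every sufficiently fine model, $Z'$ is smooth of codimension $s+j$ in $\A^s_{P'}$ along the image of $Z$. Since $Z=Z'\times_{P'}P$, a closed subset of $Z'$ which misses the image of $Z$ has closed image in $P'$ missing the image of $P$, and can be removed by shrinking $P'$. We may therefore assume that $Z'$ is smooth of this codimension and that each of its connected components meets the image of $Z$. Write $g':Z'\to P'$ for the projection. Then $\omega_{g'}$ pulls back to $\omega_g$, and we may also assume that $m$ comes from a section $m'$ of $M_{-j}(\omega_{g'})$.

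Let $U'\subset P'$ be the complement of the support of the cokernel of $\cO_{P'}\to g'_*\cO_{Z'}$. It is the largest open subset over which $g'$ is a closed immersion, and its formation commutes with base change. Hence it contains the images of the generic points of $Z$, so that $g'^{-1}(U')$ meets every component of $Z'$. Thus $Z'$ is the normalization of $g'(Z')$. Since $m'$ is defined on all of $Z'$, its residues vanish, and by Recall~\ref{morel}~\eqref{RS} it defines a class in $H^j_{g'(Z')}(P',M)$. By naturality of purity over $U'$, the pull-back of this class to $H^j_{f(Z)}(P,M)$ is $f_*(\tw{J}\zeta)$.
\endproof

\section{Homotopy invariance on affinoids}
\label{sec_affinoid}
In this section we prove Theorems~\ref{intro_coh} and~\ref{intro_spaces}. We reduce to domains in a polydisc, where points can be translated, and then compare a cycle with its small translates.

\subsection{Polydiscs and tubular domains}

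\subsubsection{}
We begin with the polydisc. The argument is the usual application of Weierstrass preparation, as in \cite{CF} and \cite{Lut}.

\begin{lemma}
\label{polydisc}
For every strictly $\A^1$-invariant sheaf $M$ and every $j\geq1$, we have $H^j(\B^n,M)=0$.
\end{lemma}

\proof
We use induction on $n$, the case $n=0$ being clear. Write $T_n=K\tw{x_1,\dots,x_n}$. By Lemma~\ref{regular}~\eqref{reg_support}, a given class has support in the zero locus of some $g\neq0$. After an automorphism of $T_n$ and multiplication by a unit, $g$ is a Weierstrass polynomial in $T_{n-1}[x_n]$, and $T_{n-1}[x_n]/(g)\simeq T_n/(g)$ (\cite[5.2]{BGR}). By Lemma~\ref{regular}~\eqref{reg_excision} the class comes from $\Spec T_{n-1}[x_n]$. By~\eqref{alg_htp} it comes from $\B^{n-1}$, and so it is zero.
\endproof

\begin{definition}
A \emph{tubular domain} is a connected component $X$ of an affinoid subdomain
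\begin{equation}
\{|g_1|\leq|\epsilon_0|,\dots,|g_r|\leq|\epsilon_0|\}\subset\B^n,
\end{equation}
where $g_i\in T_n^\circ$ and $\epsilon_0$ is a positive power of $\pi$. It is integral and regular of dimension $n$, and the formula $(x,s)\mapsto x+\epsilon_0s$ defines a morphism $X\times\B^n\to X$. We put $\epsilon=\pi\epsilon_0$.
\end{definition}

\subsubsection{}
The next lemma is a form of the tubular neighborhood theorems of Kiehl and Elkik (\cite{Kie}, \cite{Elk}). We include the short proof.

\begin{lemma}
\label{retract}
Every connected smooth affinoid $X_0$, embedded as a closed subscheme of $\B^n$, is a retract of a tubular domain which contains it.
\end{lemma}

\proof
Let $g=(g_1,\dots,g_r)$ be power-bounded generators of the ideal $I$ of $X_0$. By smoothness, the differential $I/I^2\to\bigoplus_i(T_n/I)\,dx_i$ has a retraction. Let $-h_i\in I$ lift the image of $dx_i$ under it. Then $g_l+\sum_ih_i\,\partial g_l/\partial x_i\in I^2$ for all $l$. Hence there is $C\geq1$ such that, at every closed point of $\B^n$,
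\begin{equation}
|h|\leq C|g|,\qquad\Big|g+\sum_ih_i\,\partial g/\partial x_i\Big|\leq C|g|^2.
\end{equation}
Choose $\epsilon_0$ with $C^2|\epsilon_0|<1$, and let $U=\{|g|\leq|\epsilon_0|\}$. By Taylor's formula, $|g(x+h(x))|\leq C^2|g(x)|^2$ on $U$. So $x\mapsto x+h(x)$ is an endomorphism of $U$ which is the identity on $X_0$, and the coordinates of its iterates form Cauchy sequences for the supremum norm. This norm is complete because $U$ is reduced. The limit is a retraction $U\to X_0$, and we restrict it to the component of $U$ containing $X_0$.
\endproof

\subsubsection{}
\label{projections}
We call a morphism of affinoids a \emph{projection} if it is the composite of an automorphism of $V\times\B^e$ and the first projection to $V$. Projections are flat. The inverse image of a reduced closed subscheme is reduced, and is regular above the regular locus.

Let $X$ be a tubular domain and $Y=X\times\B^e$. If $s$ is an $(n+e)$-tuple of power-bounded functions on $Y$, then $\psi:y\mapsto y+\epsilon s(y)$ is an automorphism of $Y$. Indeed, for a function $h$ on $Y$, the coefficients of the power series $h(y+\epsilon_0\sigma)$ in $\sigma$ have supremum norm at most $|h|$. Substituting $\sigma=\pi s$ gives $|\psi^*h-h|\leq|\pi|\,|h|$, so $\psi^*$ is invertible.

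\begin{definition}
\label{def_chart}
Let $X=\Spec A$ be a tubular domain in $\B^n$. A \emph{chart} of $X$ consists of a finite flat, generically \'etale morphism $f:X\to\B^n$ and elements $b_1,\dots,b_s,c_1,\dots,c_s\in A^\circ$ such that:
\begin{enumerate}
\item the $b_l$ generate $A$ as a $T_n$-module via $f$;
\item the element $\sum_lb_l\otimes c_l$ of $A\otimes_{T_n}A$ annihilates the ideal of the diagonal.
\end{enumerate}
We call $a=\sum_lb_lc_l$ the \emph{different} of the chart. We write $J=\det(\partial f_i/\partial x_l)$; it generates the zeroth Fitting ideal of $\Omega_{A/T_n}$.
\end{definition}

\begin{lemma}
\label{charts}
The differents of the charts of $X$ generate the unit ideal of $A$.
\end{lemma}

\proof
Let $x$ be a closed point of $X$, and let $(f_1,\dots,f_n)$ be a Noether normalization. For $\lambda\in K$ with $|\lambda|<1$, the morphism $(f_i+\lambda x_i)_i$ has the same reduction, so it is finite as well (\cite[6.3.5, Theorem 1]{BGR}). It is flat, since its source and target are regular and integral of dimension $n$. Its Jacobian at $x$ is a monic polynomial in $\lambda$, so we can choose $\lambda$ such that it is \'etale at $x$.

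The ideal of the diagonal is then zero near the diagonal point defined by $x$, so its annihilator contains an element which does not vanish there. Choose power-bounded module generators $b_l$, write this element as $\sum_lb_l\otimes c_l$, and multiply the $c_l$ by a power of $\pi$. We obtain a chart with $a(x)\neq0$.
\endproof

\subsection{Translation of cycles}

\subsubsection{}
\label{setup}
Fix a tubular domain $X=\Spec A\subset\B^n$ and a chart of it. Let $e\geq1$, $m=n+e$ and $W=X\times\B^e\subset\B^m$. We regard elements of $A$ as functions on any product having $X$ as its first factor. Let $V=(\B^m)^s$, with coordinates $v=(v_1,\dots,v_s)$, and put
\begin{equation}
Y=W\times V,\qquad P=\B^m\times V.
\end{equation}
We still write $f:Y\to P$ for the base change of $f$. It is a morphism as in~\ref{setting_push}, and $P$ is a polydisc. Define
\begin{equation}
\mu:Y\to W,\qquad\mu(w,v)=w+\epsilon\sum_lb_l(w)v_l.
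\end{equation}
By~\ref{projections} it is a projection. The next lemma says that $\mu$ moves the sheets of $f$ independently.

\begin{lemma}
\label{general_position}
Let $Z_1,Z_2\subset W$ be closed subsets of codimension at least $j_1$ and $j_2$.
\begin{enumerate}
\item \label{gp_one} For every non-zero $h\in A$, the subset $\mu^{-1}(Z_1)\cap\{h=0\}$ of $Y$ has dimension at most $\dim P-j_1-1$.
\item The complement $\Sigma(Z_1,Z_2)$ of the diagonal in $\mu^{-1}(Z_1)\times_P\mu^{-1}(Z_2)$ has dimension at most $\dim P-j_1-j_2$.
\end{enumerate}
\end{lemma}

\proof
We prove (2). Let $W_2=W\times_{\B^m}W$ be the fiber square of $f$, which has dimension $m$. Then $Y\times_PY=W_2\times V$. A closed point of $W_2$ outside the diagonal, with residue field $\kappa$, defines two $\kappa$-points $w_1,w_2$ of $W$. They give two distinct algebra homomorphisms $A\otimes_{T_n}\kappa\to\kappa$, which are linearly independent. Since the $b_l$ span this algebra, the vectors $(b_l(w_1))_l$ and $(b_l(w_2))_l$ are linearly independent. Therefore the morphism
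\begin{equation}
V_\kappa\to(W\times W)_\kappa\subset\B^{2m}_\kappa,\qquad v\mapsto(\mu(w_1,v),\mu(w_2,v))
\end{equation}
is affine-linear with surjective linear part, and in particular flat. So the fiber of $\Sigma(Z_1,Z_2)$ over this point has codimension at least $j_1+j_2$ in $V_\kappa$. Morphisms of affinoids preserve closed points, and the dimension of a locally closed subset of an affinoid can be computed at closed points. This gives (2).

The proof of (1) is the same. For a closed point $w$ of $W$ the vector $(b_l(w))_l$ is non-zero, so $\mu(w,-)$ is flat, and $\{h=0\}\subset W$ has dimension at most $m-1$.
\endproof

\begin{corollary}
\label{eta}
For $j\geq1$ and $z\in\cZ^j(W)$, the chain $f_*(\tw{J}\mu^*z)$ is defined and is a null cycle on $P$.
\end{corollary}

\proof
Let $Z$ be the support of $z$, and let $Z'$ be its singular locus, a closed subset of codimension at least $j+1$ in $W$. The support of $\mu^*z$ is a union of components of $\mu^{-1}(Z)$, and is regular outside $\mu^{-1}(Z')$. A point $y$ of it is split as soon as $J(y)\neq0$ and $y$ is not in the image of the first projection of $\Sigma(Z,Z)$.

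By Lemma~\ref{general_position}, the non-split points have codimension at least $\min(j+1,2j)=j+1$ in $Y$. By the same lemma, applied to $Z'$ and to $\Sigma(Z',Z)$, those which lie in $\mu^{-1}(Z')$ have codimension at least $\min(j+2,2j+1)=j+2$. So Proposition~\ref{push} applies. The resulting cycle is null by Lemma~\ref{polydisc}.
\endproof

\subsubsection{}
Let $t$ be the last coordinate of $W=X\times\B^e$, and $\mathbf{e}$ the last basis vector of $K^m$. For $h\in A^\circ$, consider the projection
\begin{equation}
\tau_h:W\times\B^1\to W,\qquad(w,\lambda)\mapsto w+h\lambda\mathbf{e}.
\end{equation}
We say that a chain is \emph{horizontal} if the generic points of its support lie above the generic point of $X$. The pull-backs $\tau_h^*$ preserve horizontal chains, and commute with $\tw{J}$ on them.

\begin{proposition}
\label{key}
Let $a$ be the different of the chart. For $j\geq1$ and every horizontal cycle $z\in\cZ^j(W)$, the chain
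\begin{equation}
\tw{J}\big(\tau_{\epsilon a}^*z-\tau_0^*z\big)
\end{equation}
is a null cycle on $W\times\B^1$.
\end{proposition}

\proof
Put $\zeta=\tw{J}\mu^*z$ and $\eta=f_*\zeta$. Let $p:Y\times\B^1\to Y$ be the first projection, and define another projection
\begin{equation}
\alpha:Y\times\B^1\to Y,\qquad(w,v,\lambda)\mapsto\big(w,(v_l+c_l(w)\lambda\mathbf{e})_l\big).
\end{equation}
By Corollary~\ref{eta}, $\Theta=\alpha^*f^*\eta-p^*f^*\eta$ is a null cycle. We claim that
\begin{equation}
\label{theta}
\Theta=\tw{J}(\mu\alpha)^*z-\tw{J}(\mu p)^*z
\end{equation}
as chains. By Lemma~\ref{general_position}~\eqref{gp_one}, all the points involved lie above the generic point of the target $\B^n$ of the chart. To check~\eqref{theta} we may thus work over the dense open subset of $\B^n$ above which $f$ is \'etale. There $Y\times_PY$ is the disjoint union of the diagonal and a scheme $R$, with projections $r_1,r_2:R\to Y$. By~\ref{cycle_facts}~\eqref{trivial_push},
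\begin{equation}
\label{sheets}
f^*\eta=\zeta+r_{2*}r_1^*\zeta.
\end{equation}
The base changes of $p$ and $\alpha$ along $r_2$ are the first projection $p_R:R\times\B^1\to R$ and the morphism
\begin{equation}
\alpha_R(w_1,w_2,v,\lambda)=\big(w_1,w_2,(v_l+c_l(w_2)\lambda\mathbf{e})_l\big).
\end{equation}
By Definition~\ref{def_chart} the function $\sum_lb_l(w_1)c_l(w_2)$ is zero on $R$. Hence
\begin{equation}
\mu r_1\alpha_R=\mu(w_1,v)+\epsilon\lambda\Big(\sum_lb_l(w_1)c_l(w_2)\Big)\mathbf{e}=\mu r_1p_R.
\end{equation}
Since $\alpha_R$ does not change $J(w_1)$ either, $\alpha_R^*r_1^*\zeta=p_R^*r_1^*\zeta$. So the second term of~\eqref{sheets} has the same pull-back under $\alpha$ and $p$, which proves~\eqref{theta}.

We now restrict along the section $\iota:W\times\B^1\to Y\times\B^1$ given by $v=0$. It satisfies $\mu\alpha\iota=\tau_{\epsilon a}$ and $\mu p\iota=\tau_0$. Let $Z$ be the support of $z$. By~\eqref{theta}, the inverse image under $\iota$ of the support of $\Theta$ is contained in $\tau_{\epsilon a}^{-1}(Z)\cup\tau_0^{-1}(Z)$, which has codimension $j$. Thus $\iota^*\Theta$ is a null cycle, and it remains to compute it at a generic point $\rho$ of this union.

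We have $J(\rho)\neq0$, since $z$ is horizontal. By flatness the points $\tau_{\epsilon a}(\rho)$ and $\tau_0(\rho)$ have codimension at most $j$, so they are not singular points of $Z$. In the local scheme of $Y\times\B^1$ at $\iota(\rho)$, each of the subschemes $(\mu\alpha)^{-1}(Z)$ and $(\mu p)^{-1}(Z)$ is therefore regular or empty, and $\iota$ is transverse to it at $\rho$. By Lemma~\ref{regular}~\eqref{reg_purity}, each of the two terms of~\eqref{theta} is a cycle on this local scheme, and its pull-back commutes with $\tw{J}$. Hence $\iota^*\Theta=\tw{J}(\tau_{\epsilon a}^*z-\tau_0^*z)$.
\endproof

\subsubsection{}
The factor $\tw{J}$ disappears when Proposition~\ref{key} is applied twice:

\begin{corollary}
\label{twice}
For $j\geq1$ and $\xi\in H^j(W,M)$, we have $\tau_{\epsilon^2a^2}^*\xi=\tau_0^*\xi$.
\end{corollary}

\proof
Put $a_1=\epsilon a$. Suppose first that $\xi$ is the class of a horizontal cycle $z=z(t)$, where we display only the last coordinate. By Proposition~\ref{key},
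\begin{equation}
z_1(\lambda)=\tw{J}\big(z(t+a_1\lambda)-z(t)\big)
\end{equation}
is a horizontal cycle on $W\times\B^1=X\times\B^{e+1}$. Apply the proposition to $z_1$, with last coordinate $\lambda$ and a new variable $\lambda'$. As $\tw{J}^2=1$, the cycle
\begin{equation}
\tw{J}\big(z_1(\lambda+a_1\lambda')-z_1(\lambda)\big)=z(t+a_1\lambda+a_1^2\lambda')-z(t+a_1\lambda)
\end{equation}
is null. Passing to cohomology and setting $\lambda=0$ gives the result.

In general, represent $\xi$ by a cycle $z$, and pull it back along the projection
\begin{equation}
\theta:X\times\B^n\times\B^e\to X\times\B^e,\qquad(x,\sigma,u)\mapsto(x+\epsilon\sigma,u).
\end{equation}
The restriction of $\theta$ to the fiber over any closed point of $X$ is flat. So $\theta^*z$ is horizontal, by the dimension count of Lemma~\ref{general_position}~\eqref{gp_one}. We apply the first case to $\theta^*\xi$ and set $\sigma=0$.
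\endproof

\begin{theorem}
\label{main_coh}
For every smooth affinoid $X$ there is an integer $N$ such that, for every strictly $\A^1$-invariant sheaf $M$ over $k$, every $j\geq1$ and every $\xi\in H^j(X\times\B^1,M)$, we have
\begin{equation}
\xi(t+\pi^N\lambda)=\xi(t)\quad\text{in }H^j(X\times\B^2,M).
\end{equation}
In particular $\xi(\pi^Nt)=\xi(0)$.
\end{theorem}

\proof
The statement passes to finite disjoint unions and to retracts. By Lemma~\ref{retract} we may assume that $X=\Spec A$ is a tubular domain. Let $I$ be the set of $h\in A^\circ$ such that $\xi(t+h\lambda)=\xi(t)$ for all $M$, $j\geq1$ and $\xi$. Substituting $b\lambda$ for $\lambda$, with $b\in A^\circ$, shows that $I$ is stable under multiplication by $A^\circ$. For $h,h'\in I$, substituting $t+h'\lambda$ for $t$ gives
\begin{equation}
\xi(t+h'\lambda+h\lambda)=\xi(t+h'\lambda)=\xi(t).
\end{equation}
So $I$ is an ideal of $A^\circ$. By Corollary~\ref{twice} it contains $\epsilon^2a^2$ for the different $a$ of every chart. By Lemma~\ref{charts} these elements generate the unit ideal of $A=A^\circ[1/\pi]$, so the ideal that they generate in $A^\circ$ contains a power $\pi^N$. This exponent depends only on $X$ and $\pi$.
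\endproof

\subsection{Maps to motivic spaces}
\label{sec_appl}
In this section we deduce the non-abelian statement and its applications.

\subsubsection{}
For a motivic space $\cX$ and a regular $k$-scheme $V$, we put $[V,\cX]=\pi_0\cX(V)$, with $\cX(V)$ as in~\ref{limits}. Suppose that $\cX$ is pointed and connected as a sheaf, and write $\cX_j$ for its Postnikov truncations. Its homotopy sheaves $\pi_j\cX$ are strictly $\A^1$-invariant for $j\geq2$, and also for $j=1$ if $\pi_1\cX$ is abelian (\cite[Theorem 1.9]{Mor}). We say that $\cX$ is \emph{simple} if $\pi_1\cX$ is abelian and there are fiber sequences
\begin{equation}
\label{postnikov}
\cX_j\to\cX_{j-1}\to K(\pi_j\cX,j+1)
\end{equation}
for all $j\geq1$. This holds if $\cX$ is $\A^1$-simply connected, and also if $\cX$ is a connected infinite loop space.

\begin{theorem}
\label{main_spaces}
Let $X$ be a smooth affinoid of dimension $d$, and let $N$ be as in Theorem~\ref{main_coh}. For every simple motivic space $\cX$ over $k$ and every $g\in[X\times\B^1,\cX]$, we have
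\begin{equation}
g(\pi^{(d+1)N}t)=g(0)\quad\text{in }[X\times\B^1,\cX].
\end{equation}
\end{theorem}

\proof
Put $W=X\times\B^1$. Choose a point $g\in\cX(W)$ in the given class, and let $g_0\in\cX(X)$ be its restriction to $t=0$. Let $F_j$ be the homotopy fiber of $\cX_j(W)\to\cX_j(X)$ over the image of $g_0$, pointed by the pull-back of $g_0$ to $W$. The morphism $t\mapsto\pi^Nt$ commutes with the zero section and with the projection to $X$, so it induces a pointed endomorphism $\phi$ of the tower $(F_j)_j$.

By~\eqref{postnikov}, the fiber of $F_j\to F_{j-1}$ over the base point is the fiber of $K(\pi_j\cX,j)(W)\to K(\pi_j\cX,j)(X)$. Since $X$ is a retract of $W$, its set of components is
\begin{equation}
\ker\big(H^j(W,\pi_j\cX)\to H^j(X,\pi_j\cX)\big),
\end{equation}
on which $\phi$ is zero by Theorem~\ref{main_coh}. As $F_0$ is contractible, it follows by induction that $\phi^j$ sends $\pi_0F_j$ to the base point. Hence $g(\pi^{(d+1)N}t)$ and $g(0)$ are joined by a path in $\cX_{d+1}(W)$.

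The lifts of this path to a path between the two given points of $\cX$ form a $d$-connected sheaf on the small Nisnevich site of $W$. The Nisnevich topos of a noetherian scheme of dimension $d+1$ has homotopy dimension at most $d+1$ (\cite[Theorem 3.18]{CM}). So this sheaf has a global section, which finishes the proof.
\endproof

\begin{corollary}
\label{examples}
Let $A$ be a smooth affinoid $K$-algebra of dimension $d$. The following functors are pro-homotopy invariant at $A$, with the exponent $(d+1)N$ of Theorem~\ref{main_spaces}:
\begin{enumerate}
\item the Chow group $CH^j$, for every $j\geq0$;
\item the motivic cohomology group $H^m(-,\mathbb{Z}(n))$, for $m>n\geq0$;
\item the set $H^1_{\mathrm{Nis}}(-,G)$, for every split semisimple simply connected group $G$;
\item the orbit set $Um_r/E_r$ of unimodular rows, for $r\geq3$.
\end{enumerate}
In (1) the exponent $N$ suffices.
\end{corollary}

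\proof
\begin{enumerate}
\item The case $j=0$ is clear. For $j\geq1$, the sheaf $\mathcal{K}_j$ of Quillen $K$-groups is strictly $\A^1$-invariant, and its Zariski and Nisnevich cohomology agree on smooth $k$-schemes. By continuity of $K$-theory, the group $H^j(V,\mathcal{K}_j)$ of~\ref{limits} is the Zariski cohomology group of $V$. It is $CH^j(V)$ by Bloch's formula, which holds for regular $k$-schemes by \cite[\S7]{Qui1} and \cite{Pan}. We apply Theorem~\ref{main_coh}.
\item Here motivic cohomology of regular $k$-schemes is defined as in~\ref{limits}. The complex $\mathbb{Z}(n)$ has no cohomology sheaves in degrees greater than $n$. So for $m>n$ the motivic Eilenberg--MacLane space $K(\mathbb{Z}(n),m)$ is a connected infinite loop space.
\item On smooth affine $k$-schemes, $H^1_{\mathrm{Nis}}(-,G)$ is represented by the motivic localization of $BG$ (\cite[Theorem 4.1.3]{AHW2}, and \cite{AHW3} for finite $k$). By passage to the limit the same holds on regular affine $k$-schemes. Over a local ring, $G$ is generated by its root subgroups, so $\mathrm{Sing}^{\A^1}G$ is a connected sheaf of groups. Its classifying space is simply connected and has the same motivic localization as $BG$. This localization is simply connected by \cite[Theorem 6.38]{Mor}.
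\item For $r\geq3$, the motivic localization of $\A^r\smallsetminus0$ is simply connected (\cite[\S6.3]{Mor}). It represents $Um_r/E_r$ on smooth affine $k$-schemes (\cite[\S4.2]{AHW2} and \cite[Theorem 2.1]{Fas}), and we pass to the limit as before.
\end{enumerate}
\endproof

\begin{corollary}
\label{close}
Let $X\subset\B^n$ be a smooth closed affinoid. There is a real number $\delta>0$ with the following property. Let $S$ be a regular affinoid, and let $\varphi,\psi:S\to X$ be morphisms whose coordinates differ by at most $\delta$ in the supremum norm. Then $\varphi^*=\psi^*$ on $[X,\cX]$ for every simple motivic space $\cX$ over $k$. In particular this holds for all the functors of Corollary~\ref{examples}.
\end{corollary}

\proof
The components of $X$ are at positive distance from one another, so we may assume that $X$ is connected. Let $\rho$ be the retraction of Lemma~\ref{retract}. For $g\in[X,\cX]$, apply Theorem~\ref{main_spaces} to the smooth affinoid $X\times\B^n$ and the class $g(\rho(x+\epsilon_0t\sigma))$, and then set $t=1$. We obtain an integer $N'$, independent of $\cX$ and $g$, such that
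\begin{equation}
g(\rho(x+\epsilon_0\pi^{N'}\sigma))=g(x)\quad\text{in }[X\times\B^n,\cX].
\end{equation}
Take $\delta=|\epsilon_0\pi^{N'}|$, and pull back along $x=\varphi$, $\sigma=(\psi-\varphi)/(\epsilon_0\pi^{N'})$.
\endproof

\begin{remark}
\label{sharp}
The range $j\geq1$ in Theorem~\ref{main_coh} is optimal: the unit $1+\pi t\in H^0(\B^1,\mathbb{G}_m)$ is not constant on any disc. The same example shows that Theorem~\ref{main_spaces} needs a connectivity hypothesis, and that Corollary~\ref{examples}~(2) fails for $m=n=1$. By Recall~\ref{known}~\eqref{gerritzen}, one cannot take $N=0$ in general. For a connected motivic space which is not simple, the obstruction groups have coefficients twisted by a torsor on $X$. Such a torsor need not come from the polydisc, so Proposition~\ref{push} does not apply to it, and we make no claim in that case.
\end{remark}

\begin{thebibliography}{AHW3}

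\bibitem[AHW2]{AHW2} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. \textbf{22} (2018).

\bibitem[AHW3]{AHW3} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory III: finite fields and complements}, Algebr. Geom. \textbf{7} (2020).

\bibitem[Bar]{Bar} W. Bartenwerfer, \emph{Die h\"oheren metrischen Kohomologiegruppen affinoider R\"aume}, Math. Ann. \textbf{241} (1979).

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. \textbf{261}, Springer, 1984.

\bibitem[CF]{CF} L. Claborn, R. Fossum, \emph{Generalizations of the notion of class group}, Illinois J. Math. \textbf{12} (1968).

\bibitem[CM]{CM} D. Clausen, A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021).

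\bibitem[Elk]{Elk} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{6} (1973).

\bibitem[Fas]{Fas} J. Fasel, \emph{Some remarks on orbit sets of unimodular rows}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem[Ger]{Ger} L. Gerritzen, \emph{Zerlegungen der Picard-Gruppe nichtarchimedischer holomorpher R\"aume}, Compositio Math. \textbf{35} (1977).

\bibitem[HK]{HK} A. Hogadi, G. Kulkarni, \emph{Gabber's presentation lemma for finite fields}, J. Reine Angew. Math. \textbf{759} (2020).

\bibitem[Kc]{Kcont} \emph{On analytic $\A^1$-invariance of continuous $K$-theory for smooth rigid spaces}, preprint, arXiv:2612.19811.

\bibitem[Kie]{Kie} R. Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ. Math. IH\'ES \textbf{33} (1967).

\bibitem[KST]{KST} M. Kerz, S. Saito, G. Tamme, \emph{Towards a non-archimedean analytic analog of the Bass--Quillen conjecture}, J. Inst. Math. Jussieu \textbf{19} (2020); arXiv:1608.00703.

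\bibitem[Lin]{Lin} H. Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. \textbf{65} (1981).

\bibitem[L\"ut]{Lut} W. L\"utkebohmert, \emph{Vektorraumb\"undel \"uber nichtarchimedischen holomorphen R\"aumen}, Math. Z. \textbf{152} (1977).

\bibitem[Mor]{Mor} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. \textbf{2052}, Springer, 2012.

\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999).

\bibitem[Pan]{Pan} I. Panin, \emph{The equicharacteristic case of the Gersten conjecture}, Proc. Steklov Inst. Math. \textbf{241} (2003).

\bibitem[Pop]{Pop} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986).

\bibitem[Qui1]{Qui1} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973.

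\bibitem[Qui2]{Qui2} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976).

\bibitem[Sig]{Sig} H. Sigloch, \emph{Homotopy classification of line bundles over rigid analytic varieties}, preprint, arXiv:1708.01166.

\end{thebibliography}

\end{document}
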